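# MINIMAX AND EFFICIENT STOPPING IN THE SEARCH FOR NEW SPECIES

Claude

*Autonomous unpublished manuscript*

This paper determines the price of not knowing the population in the species search problem of Rasmussen and Starr [*Ann. Statist.* **7** (1979) 661–667]. Over populations with at most $k$ species, the minimax regret is of exact order $k^{1/3}$, uniformly in the sampling cost $c\le 1/2$. For regularly varying frequencies of index $\alpha\in(0,1)$, the local asymptotic minimax regret is exactly $(2-\alpha)/(2-2\alpha)$. Both are attained by Good–Turing rules with a constant added to the singleton count.

*Key words and phrases.* Optimal stopping, sample coverage, Turing's formula, minimax regret, efficiency.

**1. Introduction.** Individuals are drawn one at a time, with replacement, from a population $p=(p_i)$ of finitely or countably many species. Each draw costs $c\in(0,1)$, each new species is worth one unit, and the sampler decides when to stop. After $n$ draws, let $K_n$ be the number of species seen, $F_n$ the number seen exactly once and $Q_n$ the total probability of those not seen. A stopping rule $\tau$ with finite mean has payoff $E(K_\tau-c\tau)=E\sum_{n<\tau}(Q_n-c)$. Since $Q_n$ is nonincreasing, the optimal rule and its payoff are

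$$\sigma=\min\{n:Q_n\le c\},\qquad V=\sum_{n\ge0}E(Q_n-c)^+.\tag{1.1}$$

The rule $\sigma$ requires the probabilities of the observed species. The loss from using $\tau$ instead is the regret

$$R(\tau;p,c)=\sum_{n\ge0}E\big[(Q_n-c)^+I\{\tau\le n\}+(c-Q_n)^+I\{\tau>n\}\big].\tag{1.2}$$

Rules may be randomized. They may also use the names of the species, which we regard as unknown points of $[0,1]$.

Rasmussen and Starr [16] formulated this problem, found the optimal rule (1.1), and proposed an adaptive version based on the estimate $F_n/n$ of $Q_n$ due to Good [11]. Alsmeyer and Irle [1] treat optimal search in continuous time, and Ayed et al. [2] adapt the rule to feature sampling. The estimate itself is well understood at a fixed sample size. In particular, Esty [8] proved its asymptotic normality, and Zhang and Zhang [18] gave a necessary and sufficient condition.

Sequential guarantees are available for related objectives. Colombi et al. [6] and Li et al. [13] stop so as to certify, with prescribed confidence, that unseen probabilities are small. The closest regret result is that of Bubeck, Ernst and Garivier [4], who allocate $n$ draws among a fixed number of populations and lose $O(\sqrt{n\log n})$ discoveries relative to an oracle. For the stopping problem itself, we know of no earlier bound on (1.2), upper or lower, for a rule that does not know $p$.

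In this paper, we find the minimax order of the regret and its exact local minimax value. Both are attained within the family

$$\tau_b=\min\{n:F_n+b\le cn\},\qquad b\ge1.\tag{1.3}$$

Section 2 contains the results and their proofs. Section 3 gives examples. The lemmas are proved in the Appendix.

**2. Main results and proofs.**

2.1. *Main results.* Let the draws take place at the points of an independent Poisson process $N(t)$ of unit rate. Write $K(t)$, $F(t)$ and $Q(t)$ for the values of $K_n$, $F_n$ and $Q_n$ at $n=N(t)$. Let $T_b$ be the time of draw number $\tau_b$. Define $\Phi(t)=EK(t)$ and

$$\mu(t)=EQ(t)=\sum_ip_ie^{-p_it},\qquad s^2(t)=-\mu'(t)=\sum_ip_i^2e^{-p_it}.\tag{2.1}$$

Define $t_*$, $m$ and $\beta$ by

$$\mu(t_*)=c,\qquad m=ct_*,\qquad \beta=t_*s^2(t_*)/c.\tag{2.2}$$

Thus $m$ is the expected cost of sampling up to the best deterministic time $t_*$. It is also the expected number of singletons at that time, and $\beta m/2$ is the expected number of doubletons.

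THEOREM 1. (i) *There is a universal constant $C$ such that, for every population with at most $k\le\infty$ species, every $c\in(0,1)$ and every $b\ge1$,*

$$R(\tau_b;p,c)\le C\big[b+\min\{k^{1/3}+k/b^2,\ m^{1/2}+m/b\}\big].\tag{2.3}$$

(ii) *Let $\mathcal P$ be the class of populations with at most $k\le\infty$ species and $m\le\ell\le\infty$. Put $w=\min(k^{1/3},\ell^{1/2})$. If $c\le1/2$ and $30\le w<\infty$, then*

$$\frac{w}{3072}\le\inf_\tau\sup_{p\in\mathcal P}R(\tau;p,c)\le\sup_{p\in\mathcal P}R(\tau_w;p,c)\le3Cw.\tag{2.4}$$

THEOREM 2. *Let $(p,c,b)$ vary along a sequence such that*

$$m\to\infty,\qquad\liminf\beta>0,\qquad\mu(t_*/2)=O(c),\qquad1\le b=O(\sqrt m),\tag{2.5}$$

*and*

$$\Phi(t_*)P\{T_b\le3t_*/4\}\to0.\tag{2.6}$$

*Then*

$$R(\tau_b;p,c)=\frac{1-c+\beta+b^2/m}{2\beta}+o(1).\tag{2.7}$$

*Under* (2.5), *condition* (2.6) *holds whenever $b/\log\Phi(t_*)\to\infty$.*

For the next theorem, fix a population $p$ such that

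$$\#\{i:p_i\ge x\}=x^{-\alpha}L(1/x),\qquad0<\alpha<1,\tag{2.8}$$

with $L$ slowly varying at infinity. Let $\mathcal N_\varepsilon$ be the class of populations $q$, with arbitrary names, whose ranked probabilities satisfy $|q_{(i)}/p_{(i)}-1|\le\varepsilon$ for all $i$.

THEOREM 3. *Suppose* (2.8) *holds, and let $\rho_\alpha=(2-\alpha)/(2-2\alpha)$. Then*

$$\lim_{\varepsilon\downarrow0}\limsup_{c\downarrow0}\sup_{q\in\mathcal N_\varepsilon}|R(\tau_1;q,c)-\rho_\alpha|=0,\tag{2.9}$$

*and, for every $\varepsilon>0$,*

$$\liminf_{c\downarrow0}\inf_\tau\sup_{q\in\mathcal N_\varepsilon}R(\tau;q,c)\ge\rho_\alpha.\tag{2.10}$$

REMARK 1. The rule $\tau_1$ has no tuning parameter, and it is efficient for all $\alpha$ simultaneously. Some protection against early stopping is needed. The rule that stops at the first $n\ge n_0$ with $F_n\le cn$, for a fixed $n_0\ge2$, stops at $n_0$ with probability at least $p_1^{n_0}$. Its regret therefore diverges as $c\downarrow0$ for every infinite population.

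REMARK 2. The quantity $m(1-c+\beta)$ appearing in (2.7) is the Poisson form of the variance in the limit theorems of [8, 18]. When $b^2=o(m)$, the regret is asymptotically this variance divided by four times the expected number of doubletons.

REMARK 3. Theorem 1 gives the order of the global minimax regret. We do not determine its leading constant.

2.2. *Poisson embedding and proofs of theorems.* Let $T$ be the time of draw number $\tau$. The waiting times between draws have mean one and are independent of the sample and of $\tau$. Hence

$$R(\tau;p,c)=\int_0^\infty E\big[(Q(t)-c)^+I\{T\le t\}+(c-Q(t))^+I\{T>t\}\big]\,dt.\tag{2.11}$$

The species counts $N_i(t)$ are independent Poisson processes with rates $p_i$, so that $\operatorname{Var}Q(t)\le s^2(t)$. If there are at most $k$ species, the Cauchy–Schwarz inequality gives, as in Chao [5],

$$s^2(t)\ge\mu^2(t)/k.\tag{2.12}$$

Define

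$$D(t)=\int_{t_*}^t\{c-\mu(v)\}\,dv,\qquad G(t)=\begin{cases}E(c-Q(t))^+,&t<t_*,\\E(Q(t)-c)^+,&t\ge t_*.\end{cases}$$

The function $D$ is convex and nonnegative. The proofs rest on four lemmas.

LEMMA 1. *We have $\int_0^\infty G(t)\,dt\le3$. Moreover, for $t_1\ne t_*$, the integral of $G$ over the side of $t_1$ not containing $t_*$ is at most $e^{-1-D(t_1)}/D(t_1)$.*

LEMMA 2. *Let $0\le t_0\le t<t_*$, $\Delta=\mu(t)/c-1$ and $\delta=\min(\Delta,1)$. Then*

$$P\{t_0\le T_b\le t\}\le2\exp\{-\Delta(b+\delta ct_0)/30\}.$$

LEMMA 3. *Let $t\ge t_*$ and $z=t\{c-\mu(t)\}$. Then*

$$E\int_t^\infty\{c-Q(v)\}I\{T_b>v\}\,dv\le b+2+\min\Big\{\sqrt{ct},\ \frac{c}{c-\mu(t)}\Big\}.\tag{2.13}$$

*If $z\ge b$, then $P\{T_b>t\}\le2\exp\{-(z-b)^2/(8ct)\}$.*

LEMMA 4. *Let $\nu$ be a finite measure with a positive density on $J=[1/A,A]$, where $A>1$. Put $\psi_j(\lambda)=\lambda^je^{-\lambda}/j!$ and $f_j=\int\psi_j\,d\nu$. For continuous $g$ on $J$, put*

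$$a_g=\int g\psi_1\,d\nu,\qquad I_g=\sum_{j\ge1}\frac1{f_j}\Big(\int g\psi_j\,d\nu\Big)^2.$$

*Then the supremum of $a_g^2/I_g$ over all $g$ with $I_g>0$ equals $f_1$.*

PROOF OF THEOREM 1. (i) By (2.11), $R(\tau_b;p,c)=\int_0^\infty G(t)\,dt+R_1+R_2$, where

$$R_1=E\int_0^{t_*}\{Q(t)-c\}I\{T_b\le t\}\,dt,\qquad R_2=E\int_{t_*}^\infty\{c-Q(t)\}I\{T_b>t\}\,dt.$$

The first term is at most 3 by Lemma 1.

For $t<t_*$, write $\Delta=\mu(t)/c-1$ and $h(\Delta)=2e^{-b\Delta/30}$. Lemma 2 with $t_0=0$ and the Cauchy–Schwarz inequality give

$$R_1\le\int_0^{t_*}\{c\Delta h(\Delta)+s(t)h(\Delta)^{1/2}\}\,dt.$$

We have $s^2(t)\,dt=-c\,d\Delta$, and $s(t)\ge c/\sqrt k$ by (2.12). Therefore,

$$R_1\le k\int_0^\infty\Delta h(\Delta)\,d\Delta+\sqrt k\int_0^\infty h(\Delta)^{1/2}\,d\Delta\le C(1+k/b^2).$$

Alternatively, since $\Delta h(\Delta)\le C/b$,

$$R_1\le Cm/b+\Big\{t_*\,c\int_0^\infty h(\Delta)\,d\Delta\Big\}^{1/2}\le C(m/b+\sqrt m).$$

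Lemma 3 with $t=t_*$ gives $R_2\le b+2+\sqrt m$. For finite $k$, also define $t_1$ by $\mu(t_1)=c(1-\gamma)$, where $\gamma=1/(2k^{1/3})$. On $[t_*,t_1]$ we have $s^2\ge c^2/(4k)$. The substitution $u=c-\mu(t)$ then yields

$$D(t_1)\le\frac{4k}{c^2}\int_0^{\gamma c}u\,du=\frac{k^{1/3}}2.$$

For $t\ge t_*$, we have $E(c-Q(t))^+=c-\mu(t)+G(t)$. Splitting $R_2$ at $t_1$ and using Lemmas 1 and 3, we obtain

$$R_2\le D(t_1)+3+b+2+1/\gamma\le b+5+3k^{1/3}.$$

These bounds prove (2.3).

(ii) The upper bound follows from (i). For the lower bound we use Le Cam's two-point method. Put $\Delta=3/w\le0.1$ and $d=\lceil2\Delta^{-3}\rceil$. Let $p^\pm$ consist of $d$ rare species, each of probability $c(1\pm\Delta)/d$, and one common species carrying the remaining probability. The common species has probability greater than $1/4$.

Both populations belong to $\mathcal P$. Indeed, $d+1\le3\Delta^{-3}\le k$. At $t=3\Delta d/c$, the common species contributes at most $e^{-t/4}\le4/t\le c\Delta$ to $\mu(t)$. The rare species contribute at most $c(1-\Delta)$, because $(1+\Delta)e^{-3\Delta}\le1-\Delta$. Thus $m\le3\Delta d\le9\Delta^{-2}\le\ell$.

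Let $3\le n\le n_0=\lfloor1/(32c\Delta^2)\rfloor$. The Kullback–Leibler divergence of $p^-$ from $p^+$ is at most their chi-square divergence, which is at most $16c\Delta^2$. By Pinsker's inequality, every rule satisfies

$$P_+\{\tau\le n\}+P_-\{\tau>n\}\ge1/2.$$

Under $p^+$, Markov's inequality shows that, with probability at least $7/8$, at most $\Delta d/4$ of the first $n$ draws are rare. On that event, $Q_n\ge c(1+\Delta)(1-\Delta/4)\ge c(1+\Delta/2)$. Under $p^-$, the common species has been seen with probability at least $7/8$, and then $Q_n\le c(1-\Delta)$. Hence, by (1.2),

$$R(\tau;p^+,c)+R(\tau;p^-,c)\ge(n_0-2)\,\frac{c\Delta}{2}\cdot\frac14\ge\frac1{512\Delta}.$$

The last step uses $c(n_0-2)\ge1/(32\Delta^2)-3/2\ge1/(64\Delta^2)$. This proves (2.4). □

PROOF OF THEOREM 2. Below, $a$ and $C$ denote positive constants that do not depend on the position in the sequence, or on $x$ or $B$.

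*Step 1. Local expansion.* For $t\ge3t_*/4$ and $1\le j\le4$,

$$\sum_ip_i^je^{-p_it}\le\mu(t_*/2)\sup_{y>0}y^{j-1}e^{-yt_*/4}\le Cc\,t_*^{1-j}.\tag{2.14}$$

In particular, $\beta\le C$. Put $t_x=t_*(1+x/\sqrt m)$ and

$$\xi(x)=\frac{\sqrt m}{c}\{Q(t_x)-c\},\qquad\eta(x)=\frac{F(t_x)-cN(t_x)+b}{\sqrt m}.$$

Then $U=\sqrt m\,(T_b/t_*-1)$ is the first $x$ with $\eta(x)\le0$. Formula (2.11) becomes

$$R(\tau_b;p,c)=E\int_{-\sqrt m}^\infty\big[\xi(x)^+I\{U\le x\}+\xi(x)^-I\{U>x\}\big]\,dx.\tag{2.15}$$

Since $Q(t)$ is a weighted sum of independent indicators, (2.14) gives, for $x\ge-\sqrt m/4$,

$$\begin{gathered}E\xi(x)=-\beta x+O(x^2/\sqrt m),\qquad\|\xi(x)\|_4\le C(1+|x|),\\ \operatorname{Var}\{\xi(x)-\xi(0)\}\le\frac m{c^2}|s^2(t_x)-s^2(t_*)|\le\frac{C|x|}{\sqrt m}.\end{gathered}\tag{2.16}$$

Let $Z=\xi(0)/\beta$ and $Z'=\eta(0)/\beta$. Both are bounded in $L^4$. By (2.16),

$$\xi(x)=\beta(Z-x)+o(1)\quad\text{in }L^2,\text{ uniformly for bounded }x.\tag{2.17}$$

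Next, $F-cN=K-(K-F)-cN$, and each of the three processes on the right is nondecreasing. For $x,y$ in a fixed bounded interval, their increments between $t_x$ and $t_y$ have means $O(\sqrt m\,|x-y|)$ and variances no larger than their means. Apply Chebyshev's inequality on a finite grid, and monotonicity between the grid points. Since $E\{\eta(x)-\eta(0)\}=(t_x/t_*)E\xi(x)$, we obtain, for every fixed $B$,

$$\sup_{|x|\le B}|\eta(x)-\beta(Z'-x)|\to0\quad\text{in probability}.\tag{2.18}$$

*Step 2. Tails.* Convexity of $\mu$ gives $\mu(t_x)/c-1\ge\beta|x|/\sqrt m$ for $x<0$. Thus, by Lemma 2,

$$P\{3t_*/4\le T_b\le t_x\}\le2e^{-ax^2},\qquad-\sqrt m/4\le x<0.\tag{2.19}$$

The same lemma gives $P\{T_b\le3t_*/4\}\le2e^{-\beta b/120}$, which proves the last assertion of the theorem.

For $x>0$, (2.16) and the monotonicity of $\mu$ give $c-\mu(t_x)\ge ac\min(x/\sqrt m,1)$. Also, $ct_x\ge\max(m,x\sqrt m)$ and $b=O(\sqrt m)$. Lemma 3 therefore gives, for a constant $B_0$,

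$$P\{U>x\}\le2e^{-ax},\qquad x\ge B_0.\tag{2.20}$$

We now bound the part of (2.15) with $|x|>B\ge B_0$. The terms involving $\xi^+$ for $x>B$, and $\xi^-$ for $x<-B$, are controlled by Lemma 1, since $D(t_{\pm B})=\beta B^2/2+o(1)$. On the event $\{T_b<3t_*/4\}$, the term involving $\xi^+$ for $x<-B$ contributes at most

$$E\Big[I\{T_b<3t_*/4\}\int_{T_b}^{t_*}Q(t)\,dt\Big]\le\Phi(t_*)P\{T_b\le3t_*/4\}\to0.$$

Here we used the strong Markov property: the conditional expected number of discoveries in $(T_b,t_*]$ is at most $\Phi(t_*)$. By (2.16), (2.19), (2.20) and the Cauchy–Schwarz inequality, the remaining terms total at most $C\int_B^\infty(1+x)e^{-ax}\,dx$. Thus the part with $|x|>B$ vanishes if we pass to the limit along the sequence and then let $B\to\infty$.

*Step 3. The central part.* Let $[y]_B$ be the point of $[-B,B]$ nearest to $y$. Let $H_B$ be the integral in (2.15), without the expectation, restricted to $[-B,B]$. By (2.17) and direct integration,

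$$H_B=\frac\beta2\big\{(Z-[U]_B)^2-(Z-[Z]_B)^2\big\}+o(1)\quad\text{in }L^2.\tag{2.21}$$

This holds for any random variable in place of $U$.

By (2.18), $[U]_B-[Z']_B\to0$ in probability on $\{U>-B\}$. The complementary event has probability at most $2e^{-aB^2}+o(1)$, by (2.6) and (2.19). Letting $B\to\infty$ and using the $L^4$ bounds, we conclude that

$$R(\tau_b;p,c)=(\beta/2)E(Z'-Z)^2+o(1).$$

Finally, with $\lambda_i=p_it_*$ and $Y_i=I\{N_i(t_*)=1\}-\lambda_iI\{N_i(t_*)=0\}$,

$$\beta\sqrt m\,(Z'-Z)=\sum_iY_i-c\{N(t_*)-t_*\}+b.$$

The $Y_i$ are independent and centered, with variances $(\lambda_i+\lambda_i^2)e^{-\lambda_i}$, as in [18, (2.7)–(2.8)]. Also, $\operatorname{Cov}(Y_i,N_i(t_*))=\lambda_ie^{-\lambda_i}$. The second moment of the last display is therefore $m(1+\beta)-2cm+cm+b^2$. This proves (2.7). □

PROOF OF THEOREM 3. Under (2.8), it is known [12, 10] that, for each integer $j\ge1$,

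$$\sum_ip_i^je^{-p_it}\sim\alpha\Gamma(j-\alpha)t^{\alpha-j}L(t),\qquad t\to\infty.\tag{2.22}$$

*Upper bound.* Take a small $\varepsilon$, any sequence $c\to0$ and any sequence of populations $q\in\mathcal N_\varepsilon$. The sum $\sum_iq_i^je^{-q_it}$ lies between the two values of $(1\mp\varepsilon)^j\sum_ip_i^je^{-(1\pm\varepsilon)p_it}$. By (2.22), the quantities associated with $q$ satisfy (2.5) with $b=1$, and

$$t_*=c^{-1/(1-\alpha)+o(1)},\qquad\beta=1-\alpha+O(\varepsilon)+o(1).$$

Choose $\gamma>0$ with $(1+\gamma)(1-\alpha)<1$, and put $t_0=c^{-1-\gamma}=o(t_*)$. Both $\mu(t_0)/c$ and $ct_0$ grow at least as fast as a positive power of $1/c$. Apply Lemma 2 on $[0,t_0]$ and on $[t_0,3t_*/4]$. The probability in (2.6) is then smaller than every power of $c$, whereas $\Phi(t_*)\le t_*$. Thus Theorem 2 applies and gives (2.9).

*Lower bound.* We construct a prior that is asymptotically concentrated on $\mathcal N_\varepsilon$. From now on, $t_*$, $m$, $\beta$, $t_x$ and $\lambda_i=p_it_*$ refer to $p$. Fix $A>1$, a continuous function $g$ on $J=[1/A,A]$, and $\Theta>0$. By (2.8) and (2.22), $\beta\to1-\alpha$ and

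$$\nu_c=\frac1m\sum_{\lambda_i\in J}\delta_{\lambda_i}\to\nu\quad\text{weakly on }J,\qquad\nu(d\lambda)=\frac{\lambda^{-\alpha-1}\,d\lambda}{\Gamma(1-\alpha)}.$$

Draw $\theta$ from the density $\Theta^{-1}\cos^2(\pi\theta/(2\Theta))$ on $[-\Theta,\Theta]$, whose Fisher information is $\pi^2/\Theta^2$. Given $\theta$, replace each species $i$ with $\lambda_i\in J$ by an independent Poisson number of copies, with mean $1+\theta g(\lambda_i)/\sqrt m$. Each copy has weight $p_i$. The other species keep their weights. Give all species independent uniform names. Let $W$ be the total weight, and let $q$ be the normalized population. Since $O(m)$ species were replaced, each of weight $O(1/t_*)$,

$$\|\sqrt m\,(W-1)\|_2=O(m/t_*)=O(c)\to0.\tag{2.23}$$

We claim that $P\{q\in\mathcal N_\varepsilon\}\to1$. Let $\kappa$ be the largest change, over $x>0$, in the number of weights that are at least $x$. Kolmogorov's inequality gives $\kappa=O_P(\sqrt m)$. The largest $i_0=\#\{i:\lambda_i>A\}$ weights are unchanged, and $i_0$ is of order $m$. For $i>i_0$, the new weight of rank $i$ lies between $p_{(i+\kappa)}$ and $p_{(i-\kappa)}$ whenever $\kappa<i_0$. The sequence $p_{(i)}$ is regularly varying by (2.8). Together with (2.23), this proves the claim.

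Now let each species arrive as a Poisson process with rate equal to its weight, and let $Q(t)$ be the total unseen weight. The successive draws have law $q$. For any rule $\tau$, a change of time shows that (2.11) gives $R(\tau;q,c)$ when $c$ is replaced by $cW$ in the integrand. Define $\xi$, $Z$, $U$ and $H_B$ as before, using the time $T$ at which $\tau$ stops. By (2.23), replacing $cW$ by $c$ changes $H_B$ by $o(1)$ in $L^2$.

Given $\theta$, the number of copies of species $i$ unseen at time $t$ is Poisson, with mean $\{1+\theta g(\lambda_i)/\sqrt m\}e^{-p_it}$. The number discovered in any time interval is also Poisson. Hence the bounds on centered moments used in (2.16) remain valid, while the conditional mean of $\xi(x)$ gains the term

$$\theta\int g(\lambda)\lambda e^{-\lambda t_x/t_*}\,\nu_c(d\lambda)=\theta a_g+o(1),\tag{2.24}$$

uniformly for bounded $x$. It follows that (2.17) and (2.21) hold under the prior, and that $Z$ is bounded in $L^4$. Since $E(Z-[Z]_B)^2\le EZ^4/B^2$,

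$$\sup_{q\in\mathcal N_\varepsilon}R(\tau;q,c)\ge\frac\beta2E(Z-[U]_B)^2-\frac C{B^2}-o(1).\tag{2.25}$$

Here $C$ does not depend on $B$, and the $o(1)$ term is uniform in $\tau$.

The variable $[U]_B$ is determined by the observations up to time $t_B$ and the randomization of the rule. Also, $\beta Z=\xi(B)+\beta B+o(1)$ in $L^2$. So $\beta^2E(Z-[U]_B)^2$ is asymptotically at least the smallest mean squared error for predicting $\xi(B)$ from those observations.

This error can only decrease if we reveal everything about the species that were not replaced. What remains to be predicted is the contribution of the unseen copies. Given $\theta$, these are independent of the observed copies. The error therefore splits into a conditional variance and the error in estimating the conditional mean. (See Zhang [17] for related information bounds.) The conditional variance converges to $\int_J\lambda^2e^{-\lambda}\,d\nu$. By (2.24), the conditional mean is affine in $\theta$, with slope converging to $a_g$.

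The numbers of copies seen exactly $j$ times, $j\ge1$, are sufficient for $\theta$. Indeed, given these numbers, the names and arrival times have laws free of $\theta$. The numbers are independent Poisson variables with means

$$m\int\{1+\theta g(\lambda)/\sqrt m\}\,\psi_j(\lambda t_B/t_*)\,\nu_c(d\lambda).$$

Their Fisher information converges to $I_g$, uniformly in $\theta$, because its $j$th term is dominated by $C(2A)^j/j!$. The van Trees inequality [9] bounds the Bayes risk for $\theta$ below by the reciprocal of the sum of the mean Fisher information and the information of the prior. Using this in (2.25) and letting $B\to\infty$, we find that the left side of (2.10) is at least

$$\frac1{2(1-\alpha)}\Big\{\int_J\lambda^2e^{-\lambda}\,d\nu+\frac{a_g^2}{I_g+\pi^2/\Theta^2}\Big\}.$$

Let $\Theta\to\infty$ and take the supremum over $g$ by Lemma 4. The expression in braces becomes $\int_J(\lambda^2+\lambda)e^{-\lambda}\,d\nu$, which tends to $2-\alpha$ as $A\to\infty$. This proves (2.10). □

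**3. Examples.** The first two examples have bounded regret. The third shows what goes wrong when the offset $b$ is too small.

EXAMPLE 1 (*Zipf laws*). Let $p_i\propto i^{-\gamma}$ with $\gamma>1$, so that $\alpha=1/\gamma$. Lemma 1 gives $0\le V-\{\Phi(t_*)-m\}\le3$, so the optimal payoff grows like $c^{-1/(\gamma-1)}$. By Theorem 3, the regret of $\tau_1$ converges to $(2\gamma-1)/(2\gamma-2)$. For $\gamma=2$, ignorance of the entire population costs one and a half species in the limit.

EXAMPLE 2 (*Equally likely species*). Let $p_i=1/k$, fix $c$ and let $k\to\infty$. Then $\beta=\log(1/c)$ and $m=ck\log(1/c)$. Theorem 2 applies with the minimax choice $b=k^{1/3}$ and gives

$$R(\tau_b;p,c)\to\frac12+\frac{1-c}{2\log(1/c)}<1.$$

EXAMPLE 3 (*One common species and many rare ones*). Fix $c<1/2$. Let one species have probability $1-2c$, and let $k$ others share the rest equally. As $k\to\infty$, we have $\beta\to\log2$ and $m\sim(k/2)\log2$. With $b=k^{1/3}$, the regret converges to $(1-c+\log2)/(2\log2)$.

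With a fixed $b$, condition (2.5) still holds. However, $\tau_b$ stops by draw $n=\lceil(b+1)/c\rceil$ if all of those draws are common. This event has probability $(1-2c)^n$, whatever the value of $k$, and it forfeits a payoff of order $k$. The regret is then of order $k$. Thus (2.6) cannot be omitted from Theorem 2.

## APPENDIX: PROOFS OF LEMMAS

PROOF OF LEMMA 1. We start from the usual product bound for the moment generating function of the missing mass; compare [3, 14]. For real $\lambda\le t$,

$$Ee^{\lambda Q(t)}=\prod_i\{1+e^{-p_it}(e^{\lambda p_i}-1)\}\le\exp\int_{t-\lambda}^t\mu(v)\,dv.$$

With $\lambda=t-t_*$, this gives $Ee^{\lambda(Q(t)-c)}\le e^{-D(t)}$. Since $y^+\le e^{y-1}$,

$$G(t)\le e^{-1-D(t)}/|t-t_*|.$$

On the side of $t_1$ not containing $t_*$, convexity gives $D(t)\ge D(t_1)|t-t_*|/|t_1-t_*|$. Integration proves the second assertion. In particular, the set $\{t:D(t)>1\}$ contributes at most $2e^{-2}$ to $\int G$.

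Let $t_1=t_*+\lambda$ be the point to the right of $t_*$ with $D(t_1)=1$, and put $u=c-\mu(t_1)$. Concavity of $c-\mu$ gives $\lambda u\le2$ and $\lambda s^2(t_1)\le u$. Thus $\lambda s(t_1)\le\sqrt2$. Since $Q$ is nonincreasing,

$$\int_{t_*}^{t_1}G(t)\,dt\le\lambda E(c-Q(t_1))^+-D(t_1)\le\lambda\{u+s(t_1)/2\}-1\le1+2^{-1/2}.$$

To the left of $t_*$, let $[t_*-\lambda,t_*]$ be the set on which $D\le1$. Then $\lambda^2s^2(t_*)/2\le1$. On this interval $G(t)\le E(c-Q(t_*))^+\le s(t_*)/2$, so its contribution is at most $2^{-1/2}$. The total is at most $1+\sqrt2+2e^{-2}<3$. □

PROOF OF LEMMA 2. We first show that, for $0<a<\mu(t)$ and $z>0$,

$$P\{F(v)\le av-z\text{ for some }v\le t\}\le\exp\{-z(\mu(t)/a-1)\}.\tag{A.1}$$

The argument adapts the classical reverse martingale for an empirical distribution function, as used for the linear boundaries of Daniels [7].

Put $y=z/a$. The event in (A.1) requires $v\ge y$, so assume $y\le t$. For $y\le v\le t$, define

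$$M(v)=(1-y/v)^{F(v)}=\prod_i\big[1-(y/v)I\{N_i(v)=1\}\big].$$

Given all the counts at times $v'\ge v_1>v$, the arrival times in $[0,v_1]$ are independent and uniform. A species with $N_i(v_1)=1$ therefore has $N_i(v)=1$ with conditional probability $v/v_1$. Thus $M$ is a nonnegative supermartingale when time runs backward from $t$. Its initial mean is

$$EM(t)=\prod_i(1-yp_ie^{-p_it})\le e^{-y\mu(t)}.$$

If $F(v)\le a(v-y)$, then $M(v)\ge(1-y/v)^{a(v-y)}\ge e^{-ay}$, with the convention $0^0=1$. Ville's maximal inequality [15] now gives (A.1).

Put $a_1=c(1+\delta/3)$, $a_2=c(1+2\delta/3)$ and $z=(b+\delta ct_0/3)/2$. If $t_0\le T_b\le t$, then at $v=T_b$,

$$\{a_2v-F(v)\}+\{cN(v)-a_1v\}\ge2z.$$

Since $\mu(t)/a_2-1\ge\Delta/5$, (A.1) shows that the first term reaches $z$ by time $t$ with probability at most $e^{-\Delta z/5}$.

The process $\exp[(\delta/3)\{N(v)-(1+\delta/3)v\}]$ is a supermartingale. So the second term reaches $z$ with probability at most $e^{-\delta z/(3c)}$. We have $\delta/c\ge\Delta$, because $\mu(t)\le1$. Since $z\ge(b+\delta ct_0)/6$, the lemma follows. □

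PROOF OF LEMMA 3. On $\{T_b>t\}$, we have $F(t)-cN(t)>-b$. If $z\ge b$, this forces at least one of $F(t)-t\mu(t)$ and $ct-cN(t)$ to exceed $(z-b)/2$. The variable $F(t)$ is a sum of independent indicators with mean $t\mu(t)=ct-z$. Bernstein's inequality and the Poisson lower tail bound show that each of these events has probability at most $\exp\{-(z-b)^2/(8ct)\}$. This proves the tail bound, and also that $ET_b<\infty$.

Let $S(v)=K(v)-cN(v)$. Then $S(v)-\int_0^v\{Q(u)-c\}\,du$ is a martingale. By optional stopping, the left side of (2.13) equals

$$E\big[\{S(t)-S(T_b)\}I\{T_b>t\}\big].$$

The process $K-F$ counts the species seen at least twice, so it is nondecreasing. A single draw reduces $F-cN$ by at most $1+c$, so $F(T_b)-cN(T_b)\ge-b-2$. Hence, on $\{T_b>t\}$,

$$S(t)-S(T_b)\le b+2+F(t)-cN(t).$$

The variable $F(t)-cN(t)$ has mean $-z\le0$ and variance at most $4ct$. Its positive part thus has mean at most

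$$\tfrac12\big(\sqrt{4ct+z^2}-z\big)\le\min(\sqrt{ct},\,ct/z).$$

This proves (2.13). □

PROOF OF LEMMA 4. Consider the Hilbert space of sequences $y=(y_j)_{j\ge1}$ with $\|y\|^2=\sum_jf_jy_j^2<\infty$. Put $y_j(g)=f_j^{-1}\int g\psi_j\,d\nu$. Then $a_g=f_1y_1(g)$ and $I_g=\|y(g)\|^2$, so $a_g^2/I_g\le f_1$. It suffices to show that the vectors $y(g)$ are dense, since they then approximate $(1,0,0,\ldots)$.

Suppose $z$ is orthogonal to all of them. Since $\sum_j|z_j|f_j<\infty$, the series $\sum_jz_j\psi_j$ converges in $L^1(\nu)$, and absolutely almost everywhere on $J$. Its integral against every continuous $g$ is zero, so it vanishes almost everywhere. The power series $\sum_jz_j\lambda^j/j!$ therefore has radius of convergence at least $A$ and vanishes on $(1/A,A)$. Hence $z=0$. □
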